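\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[all]{xy}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\fbl}[1]{\operatorname{FBL}\langle #1\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Isometries of free Banach lattices generated by lattices]{Banach--Stone and Amir--Cambern theorems for free Banach lattices generated by lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

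\begin{document}

\begin{abstract}
We show that every distributive lattice~$L$ is determined, up to reversal of its order, by the free Banach lattice~$\fbl{L}$ it generates. This answers a question of Ben Rjeb and Tradacete. The order of~$\fbl{L}$ is not needed for this, and its norm need only be known approximately: if the Banach--Mazur distance between~$\fbl{L}$ and~$\fbl{M}$ is less than~$1.01$, then~$M$ is isomorphic to~$L$ or to its opposite. We also identify the strongly extreme points of the unit ball of~$\fbl{L}$, and describe all surjective linear isometries between these spaces.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Whenever a Banach space is built from some other object, one would like to know how much of that object can be read off from the norm. The model answer is the Banach--Stone Theorem, according to which a compact Hausdorff space~$K$ is determined by the isometric class of~$C(K)$. Amir~\cite{Amir} and Cambern~\cite{Cambern} showed that this is a stable phenomenon: $K_1$ and~$K_2$ are homeomorphic as soon as the Banach--Mazur distance between~$C(K_1)$ and~$C(K_2)$ is less than~$2$. We shall prove theorems of both kinds for the free Banach lattice generated by a distributive lattice.

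Free Banach lattices were introduced by de~Pagter and Wickstead~\cite{dePW}, whose generating objects were sets. Banach spaces were admitted as generators by Avil\'es, Rodr\'iguez and Tradacete~\cite{ART}, and lattices by Avil\'es and Rodr\'iguez Abell\'an~\cite{ARA}. For the free Banach lattice $\operatorname{FBL}[E]$ over a Banach space~$E$, theorems of Banach--Stone type are available under smoothness hypotheses:
\begin{itemize}
\item If $E^*$ and~$F^*$ are smooth, then every lattice isometry of $\operatorname{FBL}[E]$ onto $\operatorname{FBL}[F]$ comes from a linear isometry of~$E$ onto~$F$ \cite[Section~10.3]{OTTT}.
\item For complex scalars and smooth duals, such a lattice isometry forces~$E$ to be isometric to~$F$ or to its complex conjugate \cite[Proposition~4.9]{dHT}.
\end{itemize}
For the free Banach lattice~$\fbl{L}$ over a distributive lattice~$L$, the known structural results include the following:
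\begin{itemize}
\item $\fbl{L}$ is $2$-lattice isomorphic to an AM-space \cite[Theorem~3.9]{AMRR2}, and to a $C(K)$-space if~$L$ has a minimum and a maximum \cite[Theorem~2.7]{AMRR1}.
\item $\fbl{L}$ has a strong unit precisely when~$L$ has a minimum and a maximum, and it is separable precisely when~$L$ is countable~\cite{BRT}.
\end{itemize}

Let us recall the definition. All lattices in this paper are non-empty and distributive, and all Banach spaces are real. The \emph{free Banach lattice generated by~$L$} consists of a Banach lattice~$\fbl{L}$ and a bounded lattice homomorphism $\delta\colon a\mapsto\delta_a$ from~$L$ into it, with the following property. Each bounded lattice homomorphism~$R$ from~$L$ into a Banach lattice~$X$ factors as
\[ \xymatrix{\fbl{L}\ar^{\widehat{R}}[drr]&&\\ L\ar^{\delta}[u]\ar[rr]^R&&X} \]
for a unique linear lattice homomorphism~$\widehat{R}$, and $\|\widehat{R}\|=\sup_{a\in L}\|Ra\|$. Assuming distributivity loses nothing, because an arbitrary lattice generates the same Banach lattice as its distributive image under~$\delta$ \cite[Section~3]{ARA}.

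We work with the concrete model of~$\fbl{L}$ found in~\cite{ARA}. Write~$L^\sharp$ for the set of bounded lattice homomorphisms $x\colon L\to\R$, and~$L^*$ for the subset of those taking values in~$[-1,1]$. For $x_1,\dots,x_n\in L^\sharp$, put
\[ \|(x_j)_{j=1}^n\|_{\mathrm{weak}}=\sup_{a\in L}\sum_{j=1}^n|x_j(a)|, \]
and for a positively homogeneous function $f\colon L^\sharp\to\R$, put
\begin{equation}\label{eq:norm}
\|f\|=\sup\biggl\{\sum_{j=1}^n|f(x_j)| : n\in\N,\ x_1,\dots,x_n\in L^\sharp,\ \|(x_j)_{j=1}^n\|_{\mathrm{weak}}\le1\biggr\}.
\end{equation}
The functions of finite norm form a Banach lattice under the pointwise operations, and~$\fbl{L}$ is its closed sublattice generated by the evaluations $\delta_a(x)=x(a)$ for $a\in L$.

There is one thing that~$\fbl{L}$ cannot remember. Let $\tau\colon L\to M$ be either an isomorphism or an \emph{anti-isomorphism}, that is, an isomorphism of the opposite lattice~$L^{\mathrm{op}}$ onto~$M$. By the universal property, there is a surjective lattice isometry $U_\tau\colon\fbl{L}\to\fbl{M}$ such that
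\begin{equation}\label{eq:induced}
U_\tau\delta_a=\begin{cases}\delta_{\tau a}&\text{if $\tau$ is an isomorphism,}\\ -\delta_{\tau a}&\text{if $\tau$ is an anti-isomorphism}\end{cases}\qquad(a\in L).
\end{equation}
The second case was observed by Ben Rjeb and Tradacete \cite[Proposition~8.2]{BRT}. They then asked, in \cite[Section~8]{BRT}, for conditions on~$L$ which ensure that~$M$ is isomorphic to~$L$ or to~$L^{\mathrm{op}}$ whenever~$\fbl{M}$ is lattice isometric to~$\fbl{L}$.

We show that no condition on~$L$ is needed, and that much less than a lattice isometry will do. Our main result (Theorem~\ref{T:main}) states that
\[ d\bigl(\fbl{L},\fbl{M}\bigr)<1.01\quad\Longleftrightarrow\quad M\cong L\ \text{ or }\ M\cong L^{\mathrm{op}}. \]
Here~$d$ is the Banach--Mazur distance, that is, the infimum of $\|T\|\,\|T^{-1}\|$ over all \emph{linear} isomorphisms~$T$. We do not claim that~$1.01$ is optimal, but the best constant is at most~$4$ (Example~\ref{Ex:four}).

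After some preparations in Section~\ref{S:2}, we prove in Section~\ref{S:3} that the strongly extreme points of the unit ball of~$\fbl{L}$ are the functions $\pm\delta_a$ and $\pm|\delta_a|$. The proof is quantitative, with constants independent of~$L$, and it already answers the question of Ben Rjeb and Tradacete (Corollary~\ref{C:lattice}). In Section~\ref{S:4} we recover the order of~$L$ from sums of three strongly extreme points, which yields the main result.

Section~\ref{S:5} is devoted to the isometries themselves. We show that if~$L$ has at least two elements, then every linear isometry of~$\fbl{L}$ onto~$\fbl{M}$ is of the form~$\pm U_\tau$ (Theorem~\ref{T:BS}).

\section{Positively homogeneous functions on the dual of a lattice}\label{S:2}
\noindent
If $x\in L^\sharp$ and $\varphi\colon\R\to\R$ is non-decreasing, then $\varphi\circ x\in L^\sharp$. Thus~$L^\sharp$ contains $x+t$, $x\vee t$ and $x\wedge t$ for each $t\in\R$, as well as the constant functions~$\pm\one$. It also contains the indicator functions of the sets $\{x>t\}$ and $\{x\ge t\}$. These belong to
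\[ W_L=\bigl\{w\in L^\sharp : w(L)\subseteq\{0,1\}\bigr\}. \]
The prime ideal theorem (see \cite[Chapter~10]{DP}) says that if $a\nleqslant b$ in~$L$, then $w(a)=1$ and $w(b)=0$ for some $w\in W_L$.

The set~$L^*$ is compact in the topology of pointwise convergence. The norm~\eqref{eq:norm} dominates the uniform norm $\|f\|_\infty=\sup_{x\in L^*}|f(x)|$, so every $f\in\fbl{L}$ is continuous on~$L^*$, and hence on each positive multiple of~$L^*$. For $x\in L^\sharp$ we write
\[ \|x\|_\infty=\sup_{a\in L}|x(a)|,\qquad \osc x=\sup x-\inf x,\qquad \rho(x)=|\sup x|+|\inf x|. \]
Both $\|x\|_\infty$ and $\osc x$ are at most~$\rho(x)$.

The following unit vectors will be central. For $a\in L$ and $\sigma=(\alpha,\beta)\in\{\pm1\}^2$, set
\[ e_a^\sigma=\alpha\delta_a^++\beta\delta_a^-,\qquad\text{and let}\qquad \E_L=\bigl\{e_a^\sigma : a\in L,\ \sigma\in\{\pm1\}^2\bigr\}. \]
Thus $e_a^{(1,1)}=|\delta_a|$ and $e_a^{(1,-1)}=\delta_a$. We call~$\sigma$ the \emph{signature} of $e=e_a^\sigma$ and $\alpha\beta$ its \emph{parity}. The function~$e$ determines both~$\sigma$ and~$a$, because $\sigma=(e(\one),e(-\one))$ and $|e(w)|=w(a)$ for $w\in W_L$.

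We first collect some elementary estimates. The equivalence of norms in~\ref{basic2} is known \cite[Theorem~3.9]{AMRR2}.

\begin{lem}\label{L:basic}
Let~$L$ be a lattice and $f\in\fbl{L}$. Then:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{basic1} $\sum_{j=1}^n\rho(x_j)\le2\,\|(x_j)_{j=1}^n\|_{\mathrm{weak}}$ for all $x_1,\dots,x_n\in L^\sharp$.
\item\label{basic2} If $c\ge0$ and $|f(x)|\le c\rho(x)$ for every $x\in L^\sharp$, then $\|f\|\le2c$. In particular, $\|f\|_\infty\le\|f\|\le2\|f\|_\infty$.
\item\label{basic3} $|f(w)|+|f(w-1)|\le\|f\|$ for every $w\in W_L$.
\item\label{basic4} If $f\in\operatorname{span}\E_L$ and $f(w)=f(w-1)=0$ for every $w\in W_L$, then $f=0$.
\item\label{basic5} If $f$ is a sum of an even number of elements of~$\E_L$, then $f=0$ or $\|f\|\ge2$. In particular, distinct elements of~$\E_L$ are at distance~$2$.
\end{enumerate}
\end{lem}

\begin{proof}
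\ref{basic1}. Let $\eps>0$. Since~$L$ is directed upwards and downwards and each~$x_j$ is increasing, there are $a,b\in L$ with $x_j(a)<\inf x_j+\eps$ and $x_j(b)>\sup x_j-\eps$ for all~$j$. Hence $\sum_j\rho(x_j)\le\sum_j|x_j(a)|+\sum_j|x_j(b)|+2n\eps$.

\ref{basic2}. Combine~\ref{basic1} with~\eqref{eq:norm}.

\ref{basic3}. This holds because $|w|+|w-1|=\one$.

\ref{basic4}. Take $x\in L^\sharp$, and let $w_t\in W_L$ be the indicator function of $\{x>t\}$. The formula
\[ f(x)=\int_0^\infty f(w_t)\,dt+\int_{-\infty}^0f(w_t-1)\,dt \]
is valid for $f=\delta_a^+$ and for $f=\delta_a^-$, and therefore for every $f\in\operatorname{span}\E_L$.

\ref{basic5}. For $e\in\E_L$ and $w\in W_L$, one of the numbers $e(w)$ and $e(w-1)$ is~$0$ and the other is~$\pm1$. Consequently $|f(w)|+|f(w-1)|$ is an even integer. If $f\ne0$, this integer is non-zero for some~$w$ by~\ref{basic4}, and~\ref{basic3} applies.
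\end{proof}

Let~$P(L)$ denote the set of finitely supported probability measures on~$L$. With each $\nu\in P(L)$ we associate the function
\[ q_\nu=\sum_{a\in L}\nu(\{a\})\,|\delta_a|, \]
which is a positive element of the unit ball of~$\fbl{L}$. The next lemma says that these functions almost dominate the whole unit ball. It is the analogue of Oikhberg's description~\cite{Oik} of the unit ball of $\operatorname{FBL}[E]$ as a closed solid convex hull, and its proof is the usual separation argument behind Pietsch domination (compare~\cite{ART}).

\begin{lem}\label{L:dom}
For every $f\in\fbl{L}$ and $\eps>0$, there is $\nu\in P(L)$ such that
\[ |f(x)|\le\|f\|\,q_\nu(x)+\eps\|x\|_\infty\qquad(x\in L^\sharp). \]
\end{lem}

\begin{proof}
By homogeneity, it is enough to show that the convex subset $\{\|f\|q_\nu-|f| : \nu\in P(L)\}$ of~$C(L^*)$ meets the open convex set $G=\{h\in C(L^*) : \min h>-\eps\}$. If not, the two sets are separated by a non-zero Radon measure~$m$ on~$L^*$ which is bounded below on~$G$. Since $G+C(L^*)_+\subseteq G$, this measure is positive, and we may take it to be a probability. Its infimum over~$G$ is then~$-\eps$, so
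\[ \|f\|\int|\delta_a|\,dm\le\int|f|\,dm-\eps\qquad(a\in L). \]
However, the natural map $\fbl{L}\to L_1(m)$ is a lattice homomorphism, so the universal property gives $\int|f|\,dm\le\|f\|\sup_{a\in L}\int|\delta_a|\,dm$. This is a contradiction.
\end{proof}

We shall also need to pass from a measure back to a point of~$L$, and we do so by majority vote. The \emph{median} of $\nu\in P(L)$ is the element
\[ a=\bigvee\Bigl\{\bigwedge A : A\subseteq\operatorname{supp}\nu,\ \nu(A)>\tfrac12\Bigr\} \]
of~$L$. Since each $w\in W_L$ preserves finite suprema and infima, the median satisfies
\begin{equation}\label{eq:median}
w(a)=1\quad\Longleftrightarrow\quad\nu(\{w=1\})>\tfrac12\qquad(w\in W_L).
\end{equation}

\section{Strongly extreme points}\label{S:3}
\noindent
A point~$f$ in the closed unit ball of a Banach space is \emph{strongly extreme} if, for every $r>0$, there is $\eta>0$ such that $\|g\|\le r$ whenever $\|f\pm g\|\le1+\eta$. (Here and below, an inequality containing~$\pm$ is meant to hold for both signs.) The next two lemmas show that the elements of~$\E_L$ have this property uniformly, and that any point which has it for a single small value of~$r$ is close to~$\E_L$.

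\begin{lem}\label{L:rigid}
Let $e\in\E_L$, $g\in\fbl{L}$ and $\eta\ge0$, and suppose that $\|e\pm g\|\le1+\eta$. Then $\|g\|\le5\eta$.
\end{lem}

\begin{proof}
Take $a\in L$ with $|e|=|\delta_a|$. For each $y\in L^\sharp$, fix a sign $\eps(y)$ such that $\eps(y)e(y)=|y(a)|$. Suppose that $y_1,\dots,y_n\in L^\sharp$ are such that the function $\sum_j|y_j|$ attains its supremum~$s$ at the point~$a$. Then~\eqref{eq:norm} gives
\[ s\pm\sum_{j=1}^n\eps(y_j)g(y_j)=\sum_{j=1}^n\eps(y_j)(e\pm g)(y_j)\le(1+\eta)s, \]
and therefore
\begin{equation}\label{eq:peak}
\biggl|\sum_{j=1}^n\eps(y_j)g(y_j)\biggr|\le\eta s.
\end{equation}

Now let $x\in L^\sharp$, put $t=x(a)$, and define $u,v\in L^\sharp$ by
\[ u=(x\wedge t)-\inf x\qquad\text{and}\qquad v=(x\vee t)-\sup x. \]
Since $v\le0\le u$, we have $|u|+|v|=\osc x-|x-t|$. It follows that both $|u|+|v|$ and $|u|+|v|+|x|$ attain their suprema at~$a$, with values $\osc x$ and $\osc x+|t|$, respectively. Applying~\eqref{eq:peak} to $(u,v)$ and to $(u,v,x)$ and subtracting, we obtain
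\[ |g(x)|\le\eta\bigl(2\osc x+|x(a)|\bigr)\le\eta\bigl(2\rho(x)+|x(a)|\bigr). \]
By Lemma~\ref{L:basic}\ref{basic1} and~\eqref{eq:norm}, this implies that $\|g\|\le(4+1)\eta$.
\end{proof}

\begin{lem}\label{L:near}
Let $f\in\fbl{L}$ with $\|f\|\le1$, and let $0<r<\frac12$. Suppose that, for some $\eta>0$, every $g\in\fbl{L}$ with $\|f\pm g\|\le1+\eta$ satisfies $\|g\|\le r$. Then
\[ \operatorname{dist}(f,\E_L)\le2r+\frac{4r}{1-2r}. \]
\end{lem}

\begin{proof}
Let $0<\eps<\eta/2$, choose $\nu\in P(L)$ as in Lemma~\ref{L:dom}, and put
\[ q=q_\nu\qquad\text{and}\qquad f_0=(f\wedge q)\vee(-q). \]
Then $|f_0|\le q$ and $|f-f_0|=(|f|-q)^+$, so $\|f-f_0\|\le2\eps<\eta$ by Lemma~\ref{L:basic}\ref{basic2}. The hypothesis therefore gives
\begin{equation}\label{eq:hyp}
\|f_0\pm g\|\le1\quad\Longrightarrow\quad\|g\|\le r\qquad(g\in\fbl{L}).
\end{equation}
As~$\eps$ is arbitrarily small, it suffices to find $e\in\E_L$ with $\|f_0-e\|\le2r+4r/(1-2r)$. We shall show in turn that~$|f_0|$ is close to~$q$, that~$q$ is close to some~$|\delta_a|$, and that~$f_0$ has few changes of sign.

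\smallskip\noindent\emph{Step 1.} The positive function $g_0=q-|f_0|$ satisfies $|f_0\pm g_0|\le q$. Hence $\|g_0\|\le r$ by~\eqref{eq:hyp}.

\smallskip\noindent\emph{Step 2.} Let~$a$ be the median of~$\nu$. We claim that
\begin{equation}\label{eq:conc}
\nu\bigl(\{b\in L : w(b)\ne w(a)\}\bigr)\le r\qquad(w\in W_L).
\end{equation}
Fix $w\in W_L$ and put $\theta=\nu(\{w=1\})$. By~\eqref{eq:median}, the left-hand side of~\eqref{eq:conc} equals $m=\min\{\theta,1-\theta\}$, which we may assume is positive. Let~$\nu_1$ and~$\nu_0$ be the conditional probabilities of~$\nu$ on $\{w=1\}$ and $\{w=0\}$, and define $h=m(q_{\nu_1}-q_{\nu_0})$. The two functions
\[ q\pm h=(\theta\pm m)q_{\nu_1}+(1-\theta\mp m)q_{\nu_0} \]
are convex combinations of~$q_{\nu_1}$ and~$q_{\nu_0}$. Thus they are positive and have norm at most~$1$; in particular $|h|\le q$. Set
\[ g=\tfrac12\bigl(|f_0+h|-|f_0-h|\bigr)\in\fbl{L}. \]
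Pointwise, $g=\operatorname{sign}(f_0h)\,(|f_0|\wedge|h|)$. Where $h\ge0$, we have $|f_0+g|\le|f_0|+h\le q+h$. Where $h<0$, we have $|f_0+g|=(|f_0|-|h|)^+\le q-|h|=q+h$. Changing the sign of~$h$ changes the sign of~$g$, so in the same way $|f_0-g|\le q-h$. Hence $\|g\|\le r$ by~\eqref{eq:hyp}.

Since $|f_0|=q-g_0\ge|h|-g_0$, we have $|h|\le|g|+g_0$, and so $\|h\|\le2r$. On the other hand, $h(w)=m$ and $h(w-1)=-m$, so $\|h\|\ge2m$ by Lemma~\ref{L:basic}\ref{basic3}. This proves~\eqref{eq:conc}.

Given $x\in L^\sharp$, apply~\eqref{eq:conc} to the indicator function~$w_t$ of $\{x>t\}$ and integrate over~$t$. This yields
\begin{equation}\label{eq:qclose}
\bigl|q(x)-|x(a)|\bigr|\le\int_L|x-x(a)|\,d\nu=\int_{\inf x}^{\sup x}\nu\bigl(\{w_t\ne w_t(a)\}\bigr)\,dt\le r\osc x.
\end{equation}

\smallskip\noindent\emph{Step 3.} By Step~1, $|f_0(\pm\one)|\ge1-r>0$. Let~$\alpha$ and~$\beta$ be the signs of $f_0(\one)$ and $f_0(-\one)$, respectively, and put $e=e_a^{(\alpha,\beta)}$. We claim that
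\begin{equation}\label{eq:sign}
f_0(x)e(x)<0\quad\Longrightarrow\quad|x(a)|\le\frac{r}{1-2r}\osc x\qquad(x\in L^\sharp).
\end{equation}
Suppose that $f_0(x)e(x)<0$, and consider first the case $x(a)>0$, in which $f_0(x)$ has sign~$-\alpha$. The function $s\mapsto f_0(x+s)$ is continuous. It has sign~$\alpha$ for large~$s$, because $f_0(x+s)=sf_0(\one+x/s)$ for $s>0$. Hence there is $s>0$ such that $y=x+s$ satisfies $f_0(y)=0$, that is, $q(y)=g_0(y)$. By~\eqref{eq:conc}, the set $\{y\ge y(a)\}$ has $\nu$-measure at least $1-r$. Therefore
\[ (1-r)\,|y(a)|\le q(y)=g_0(y)\le r\|y\|_\infty\le r\bigl(|y(a)|+\osc x\bigr). \]
As $|x(a)|\le|y(a)|$, this gives~\eqref{eq:sign}. If $x(a)<0$, the same argument applies with~$\beta$ in place of~$\alpha$, with $y=x-s$, and with the set $\{y\le y(a)\}$.

We can now estimate $f_0-e$ at an arbitrary point $x\in L^\sharp$. If $f_0(x)e(x)\ge0$, then Step~1 and~\eqref{eq:qclose} give
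\[ |f_0(x)-e(x)|=\bigl||f_0(x)|-|x(a)|\bigr|\le g_0(x)+r\osc x\le2r\rho(x). \]
Otherwise~\eqref{eq:qclose} and~\eqref{eq:sign} give
\[ |f_0(x)-e(x)|\le q(x)+|x(a)|\le r\osc x+2|x(a)|\le\Bigl(r+\frac{2r}{1-2r}\Bigr)\rho(x). \]
The second bound is the larger one, so it holds for all~$x$, and Lemma~\ref{L:basic}\ref{basic2} completes the proof.
\end{proof}

Since~$\E_L$ is closed by Lemma~\ref{L:basic}\ref{basic5}, the two lemmas together give the following description.

\begin{cor}\label{C:extreme}
The strongly extreme points of the unit ball of~$\fbl{L}$ are precisely the functions $\pm\delta_a$ and $\pm|\delta_a|$ for $a\in L$.
\end{cor}

Because the estimates do not depend on~$L$, they survive a small distortion of the norm.

\begin{prop}\label{P:pi}
Let $0<\gamma\le\frac1{100}$, and let $T\colon\fbl{L}\to\fbl{M}$ be a linear isomorphism with $\|T\|=1$ and $\|T^{-1}\|<1+\gamma$. Then there is a bijection $\pi\colon\E_L\to\E_M$ such that
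\[ \|Te-\pi e\|<33\gamma\qquad\text{and}\qquad\pi(-e)=-\pi e\qquad(e\in\E_L). \]
\end{prop}

\begin{proof}
Put $k=\|T^{-1}\|\in[1,1+\gamma)$, and choose $\eta>0$ with $k(1+\eta)\le1+\gamma$. Let $e\in\E_L$. If $\|Te\pm g\|\le1+\eta$, then $\|e\pm T^{-1}g\|\le1+\gamma$, so $\|g\|\le\|T^{-1}g\|\le5\gamma$ by Lemma~\ref{L:rigid}. Thus Lemma~\ref{L:near} applies to~$Te$ with $r=5\gamma\le\frac1{20}$, and gives
\[ \operatorname{dist}(Te,\E_M)\le5\gamma\Bigl(2+\frac{40}{9}\Bigr)<33\gamma. \]
By Lemma~\ref{L:basic}\ref{basic5}, there is exactly one $\pi e\in\E_M$ with $\|Te-\pi e\|<33\gamma$. Uniqueness shows that $\pi(-e)=-\pi e$. If $\pi e=\pi e'$, then $\|e-e'\|<66\gamma k<2$, so $e=e'$.

To see that~$\pi$ is surjective, take $f\in\E_M$. The operator $k^{-1}T^{-1}$ has norm~$1$ and its inverse has norm~$k$. By the first part of the proof, $\|k^{-1}T^{-1}f-e\|<33\gamma$ for some $e\in\E_L$. Then
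\[ \|f-\pi e\|\le\|f-k^{-1}f\|+\|k^{-1}f-Te\|+\|Te-\pi e\|<67\gamma<2, \]
and so $f=\pi e$.
\end{proof}

When~$T$ preserves the order, it is easy to identify~$\pi$. The result answers the question of Ben Rjeb and Tradacete. (If~$L$ and~$M$ are singletons, we count the unique bijection once as an isomorphism and once as an anti-isomorphism, so that~\eqref{eq:induced} defines two operators.)

\begin{cor}\label{C:lattice}
Let $T\colon\fbl{L}\to\fbl{M}$ be a lattice isomorphism with $\|T\|=1$ and $\|T^{-1}\|<1+\gamma$, where $0<\gamma\le\frac1{100}$. Then there is an isomorphism or anti-isomorphism $\tau\colon L\to M$ such that
\[ \|T\delta_a-U_\tau\delta_a\|<33\gamma\qquad(a\in L). \]
If~$T$ is an isometry, then $T=U_\tau$.
\end{cor}

\begin{proof}
Take~$\pi$ from Proposition~\ref{P:pi}. Since $T|\delta_a|\ge0$, evaluation at~$\pm\one$ shows that $\pi|\delta_a|$ has signature $(1,1)$. Hence $\pi|\delta_a|=|\delta_{\tau a}|$ for some $\tau a\in M$. If $e\in\E_L$ and $|e|=|\delta_a|$, then $|Te|=T|\delta_a|$. So $|\pi e|$ is within~$66\gamma$ of $|\delta_{\tau a}|$, and therefore equal to it. Thus~$\pi$ maps the four elements of~$\E_L$ of modulus~$|\delta_a|$ onto the four elements of~$\E_M$ of modulus~$|\delta_{\tau a}|$. It follows that~$\tau$ is a bijection and that $\pi\delta_a=\eps_a\delta_{\tau a}$ for certain signs~$\eps_a$.

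Suppose that $a\le b$. Then $T\delta_a\le T\delta_b$, so
\[ \eps_a\,y(\tau a)\le\eps_b\,y(\tau b)+66\gamma\qquad(y\in M^*). \]
The term $66\gamma<1$ may be dropped when~$y$ is integer-valued. Taking $y=\pm\one$, we find that $\eps_a=\eps_b$. Since any two elements of~$L$ have an upper bound, $\eps_a$ has a constant value~$\eps$. Taking $y\in W_M$, we find that $\tau a\le\tau b$ if $\eps=1$, and that $\tau a\ge\tau b$ if $\eps=-1$. In either case, this relation is equivalent to $\pi\delta_a\le\pi\delta_b$.

Conversely, suppose that $\pi\delta_a\le\pi\delta_b$. Then
\[ \|(\delta_a-\delta_b)^+\|\le\|T^{-1}\|\,\|(T\delta_a-T\delta_b)^+\|<66\gamma(1+\gamma)<1. \]
Hence no $w\in W_L$ has $w(a)=1$ and $w(b)=0$, so $a\le b$. This shows that~$\tau$ is an isomorphism if $\eps=1$ and an anti-isomorphism if $\eps=-1$, and that $\pi\delta_a=U_\tau\delta_a$.

If~$T$ is an isometry, then $T(\E_L)=\E_M$ by Corollary~\ref{C:extreme}, so $T\delta_a=\pi\delta_a=U_\tau\delta_a$ for all~$a$. The universal property now gives $T=U_\tau$.
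\end{proof}

\section{Characterizations of isomorphism and anti-isomorphism}\label{S:4}
\noindent
If~$T$ is merely linear, then the bijection~$\pi$ has no obvious reason to respect either signatures or moduli. It does, however, approximately preserve the norms of short sums. The following lemma records what sums of three elements reveal.

\begin{lem}\label{L:triples}
Let~$L$ be a lattice. Then:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{tri1} If~$f$ is a sum of three elements of~$\E_L$ of the same parity and $\|f\|<2$, then $f\in\E_L$.
\item\label{tri2} Let $a<b$ in~$L$, and put $(e_1,e_2,e_3,e_4)=(|\delta_a|,|\delta_b|,\delta_b,\delta_a)$. Then
\[ \|e_i-e_j+e_k\|\le1\quad\text{and}\quad e_i-e_j+e_k\notin\E_L\qquad(1\le i<j<k\le4). \]
\item\label{tri3} Let $a,b\in L$, and let $\sigma,\sigma'\in\{\pm1\}^2$ differ in the second coordinate only. If $a\le b$, then $\|e_a^\sigma-e_b^\sigma+e_b^{\sigma'}\|\le1$. Otherwise $\|e_a^\sigma-e_b^\sigma+e_c^{\sigma'}\|=3$ for every $c\in L$.

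If instead~$\sigma$ and~$\sigma'$ differ in the first coordinate only, the same is true with the condition $a\le b$ replaced by $a\ge b$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{tri1}. We can write $f=\sum_{i=1}^3\eps_ie_{a_i}^\sigma$ with signs~$\eps_i$ and a single signature $\sigma=(\alpha,\beta)$. Since $|\sum_i\eps_i|=|f(\one)|<2$, we may suppose that $\sum_i\eps_i=1$, after replacing~$\sigma$ by~$-\sigma$ if necessary. For $w\in W_L$, the integer $k(w)=\sum_i\eps_iw(a_i)$ satisfies
\[ f(w)=\alpha k(w)\qquad\text{and}\qquad f(w-1)=\beta\bigl(1-k(w)\bigr). \]
By Lemma~\ref{L:basic}\ref{basic3}, $|k(w)|+|1-k(w)|<2$, so $k(w)\in\{0,1\}$.

Apply Lemma~\ref{L:dom} with $0<\eps<1-\|f\|/2$. It provides $\nu\in P(L)$ such that $q_\nu(x)>\frac12$ whenever $x\in L^*$ and $|f(x)|=1$. Hence $\nu(\{w=1\})=q_\nu(w)>\frac12$ if $k(w)=1$, while $\nu(\{w=0\})=q_\nu(w-1)>\frac12$ if $k(w)=0$. By~\eqref{eq:median}, the median~$a$ of~$\nu$ satisfies $w(a)=k(w)$ for all $w\in W_L$. Thus~$f$ and~$e_a^\sigma$ agree at~$w$ and at $w-1$ for all $w\in W_L$, and $f=e_a^\sigma$ by Lemma~\ref{L:basic}\ref{basic4}.

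\ref{tri2}. The four functions in question are
\begin{alignat*}{2}
e_1-e_2+e_3&=\delta_a^++(\delta_a^--2\delta_b^-),\qquad & e_2-e_3+e_4&=\delta_a^+-(\delta_a^--2\delta_b^-),\\
e_1-e_2+e_4&=(2\delta_a^+-\delta_b^+)-\delta_b^-,\qquad & e_1-e_3+e_4&=(2\delta_a^+-\delta_b^+)+\delta_b^-.
\end{alignat*}
We have $0\le\delta_b^-\le\delta_a^-$ and $0\le\delta_a^+\le\delta_b^+$. So the functions in the first row have modulus at most~$|\delta_a|$, and those in the second row have modulus at most~$|\delta_b|$.

Next, choose $w\in W_L$ with $w(a)=0$ and $w(b)=1$. The functions in the first row vanish at $w-2$, and those in the second row vanish at $w+1$. No element of~$\E_L$ vanishes at either of these points.

\ref{tri3}. Write $\sigma=(\alpha,\beta)$. For $w\in W_L$, the functional $\phi_w(f)=\alpha f(w)-\beta f(w-1)$ has norm at most~$1$ by Lemma~\ref{L:basic}\ref{basic3}, and $\phi_w(e_c^\sigma)=2w(c)-1$ for all $c\in L$.

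Suppose first that $\sigma'=(\alpha,-\beta)$. If $a\le b$, then
\[ e_a^\sigma-e_b^\sigma+e_b^{\sigma'}=\alpha\delta_a^++\beta(\delta_a^--2\delta_b^-) \]
has modulus at most~$|\delta_a|$. Otherwise, choose $w\in W_L$ with $w(a)=1$ and $w(b)=0$. Since $\phi_w(e_c^{\sigma'})=1$ for every~$c$, we get $\phi_w(e_a^\sigma-e_b^\sigma+e_c^{\sigma'})=3$.

Now suppose that $\sigma'=(-\alpha,\beta)$. If $a\ge b$, then
\[ e_a^\sigma-e_b^\sigma+e_b^{\sigma'}=\alpha(\delta_a^+-2\delta_b^+)+\beta\delta_a^- \]
has modulus at most~$|\delta_a|$. Otherwise, choose $w\in W_L$ with $w(a)=0$ and $w(b)=1$. This time $\phi_w(e_c^{\sigma'})=-1$ for every~$c$, so $\phi_w(e_a^\sigma-e_b^\sigma+e_c^{\sigma'})=-3$.
\end{proof}

\begin{thm}\label{T:main}
For distributive lattices~$L$ and~$M$, the following conditions are equivalent:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item\label{main:a} $M$ is isomorphic to~$L$ or to~$L^{\mathrm{op}};$
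\item\label{main:b} $\fbl{L}$ and~$\fbl{M}$ are lattice isometric;
\item\label{main:c} $\fbl{L}$ and~$\fbl{M}$ are linearly isometric;
\item\label{main:d} there is a linear isomorphism $T\colon\fbl{L}\to\fbl{M}$ which satisfies $\|T\|\,\|T^{-1}\|<1.01$.
\end{enumerate}
\end{thm}

\begin{proof}
The operators~\eqref{eq:induced} show that \ref{main:a}$\Rightarrow$\ref{main:b}, and \ref{main:b}$\Rightarrow$\ref{main:c}$\Rightarrow$\ref{main:d} is trivial.

\ref{main:d}$\Rightarrow$\ref{main:a}. We may suppose that $\|T\|=1$. Proposition~\ref{P:pi}, applied with $\gamma=\frac1{100}$, gives an odd bijection $\pi\colon\E_L\to\E_M$ with $\|Te-\pi e\|<\frac13$ for all $e\in\E_L$. If~$L$ has at most two elements, then~$M$ has the same number of elements, and the two lattices are isomorphic. We may therefore assume that~$L$ has at least three elements. It then contains a chain of three elements, because $a\wedge b<a<a\vee b$ whenever~$a$ and~$b$ are incomparable.

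For $e,e',e''\in\E_L$, write $s=e+e'+e''$ and $\widetilde{s}=\pi e+\pi e'+\pi e''$. Since $\|Ts-\widetilde{s}\,\|<1$, we have
\begin{equation}\label{eq:transfer}
\|s\|\le1\ \Longrightarrow\ \|\widetilde{s}\,\|<2\qquad\text{and}\qquad\|\widetilde{s}\,\|\le1\ \Longrightarrow\ \|s\|<3.
\end{equation}
Moreover,
\begin{equation}\label{eq:transfer2}
\widetilde{s}\in\E_M\ \Longrightarrow\ s\in\E_L.
\end{equation}
Indeed, if $\widetilde{s}=\pi e'''$, then $\|s-e'''\|<1.01\cdot\frac43<2$, so $s=e'''$ by Lemma~\ref{L:basic}\ref{basic5}.

The rest of the proof has three steps. In the first two, for a given pair $a<b$ in~$L$, we write
\[ (f_1,f_2,f_3,f_4)=\bigl(\pi|\delta_a|,\,\pi|\delta_b|,\,\pi\delta_b,\,\pi\delta_a\bigr). \]
Lemma~\ref{L:triples}\ref{tri2}, together with~\eqref{eq:transfer} and~\eqref{eq:transfer2}, shows that
\begin{equation}\label{eq:four}
\|f_i-f_j+f_k\|<2\quad\text{and}\quad f_i-f_j+f_k\notin\E_M\qquad(1\le i<j<k\le4).
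\end{equation}

\smallskip\noindent\emph{Step 1: $\pi|\delta_a|$ and $\pi\delta_a$ have opposite parities for every $a\in L$.}
Let $N(a)\in\{0,1,2\}$ count how many of these two elements have parity~$1$. Suppose that $a<b$. Since~$-f_j$ has the same parity as~$f_j$, Lemma~\ref{L:triples}\ref{tri1} and~\eqref{eq:four} show that no three of $f_1,\dots,f_4$ have the same parity. In other words,
\[ N(a)+N(b)=2\qquad(a<b). \]
On a chain of three elements, these equations force~$N$ to be identically~$1$. If $N(a)=1$ and $c\in L$ is arbitrary, they give first $N(a\vee c)=1$ and then $N(c)=1$.

\smallskip\noindent\emph{Step 2: the signatures of $\pi|\delta_a|$ and $\pi\delta_a$ do not depend on~$a$.}
Suppose that $a<b$, and consider the two sequences of signs $(f_i(\one))_{i=1}^4$ and $(f_i(-\one))_{i=1}^4$. Each of them changes sign at most once, since otherwise one of the functions in~\eqref{eq:four} would have modulus~$3$ at~$\one$ or at~$-\one$. By Step~1, $f_1$ and~$f_4$ have opposite parities, so the total number of sign changes in the two sequences is odd. Hence there is exactly one. Also by Step~1, $f_2$ and~$f_3$ have opposite parities, so this change occurs between the second and third terms. Thus~$f_1$ and~$f_2$ have the same signature, and so do~$f_3$ and~$f_4$. The assertion follows because any two elements of~$L$ have an upper bound.

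\smallskip\noindent\emph{Step 3: recovering the order.}
Let~$\sigma$ and~$\sigma'$ be the common signatures of the elements $\pi|\delta_a|$ and $\pi\delta_a$, respectively. By Step~1 they differ in exactly one coordinate, so $\sigma,\sigma',-\sigma,-\sigma'$ are distinct. As~$\pi$ is an odd bijection, there are bijections $\tau,\tau'\colon L\to M$ such that
\[ \pi|\delta_a|=e_{\tau a}^\sigma\qquad\text{and}\qquad\pi\delta_a=e_{\tau'a}^{\sigma'}\qquad(a\in L). \]
For $a,b\in L$, consider the numbers
\[ D=\inf_{c\in L}\bigl\||\delta_a|-|\delta_b|+\delta_c\bigr\|\qquad\text{and}\qquad\widetilde{D}=\inf_{c\in L}\bigl\|e_{\tau a}^\sigma-e_{\tau b}^\sigma+e_{\tau'c}^{\sigma'}\bigr\|. \]
By Lemma~\ref{L:triples}\ref{tri3}, in each of these infima either some term is at most~$1$, or all terms equal~$3$. In view of~\eqref{eq:transfer}, it follows that $D\le1$ if and only if $\widetilde{D}\le1$. By the same lemma, $D\le1$ means that $a\le b$. Likewise, $\widetilde{D}\le1$ means that $\tau a\le\tau b$ if~$\sigma$ and~$\sigma'$ differ in the second coordinate, and that $\tau a\ge\tau b$ if they differ in the first. So~$\tau$ is an isomorphism in the former case and an anti-isomorphism in the latter.
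\end{proof}

Some bound on the distortion is necessary in~\ref{main:d}, even for lattice isomorphisms and finite lattices.

\begin{example}\label{Ex:four}
Suppose that~$L$ has a minimum~$\bot$ and a maximum $\top\ne\bot$. By \cite[Theorem~2.7]{AMRR1}, restriction to the compact set $K_L=\{x\in L^* : \|x\|_\infty=1\}$ is a lattice isomorphism of~$\fbl{L}$ onto~$C(K_L)$. By Lemma~\ref{L:basic}\ref{basic2}, its distortion is at most~$2$. Put
\begin{align*}
\Delta_L&=\{z\in L^* : z(\bot)=0,\ z(\top)=1\},\\
J&=\bigl\{(s,t)\in\R^2 : s\le t,\ \max\{|s|,|t|\}=1\bigr\}.
\end{align*}
The set~$J$ is an arc, and $(s,t,z)\mapsto s+(t-s)z$ is a continuous surjection of $J\times\Delta_L$ onto~$K_L$. It collapses the fibres over the two endpoints of~$J$ and is otherwise injective. Hence~$K_L$ is homeomorphic to the suspension of~$\Delta_L$.

Now let~$L$ be the chain with three elements, so that $\Delta_L$ is homeomorphic to $[0,1]$, and let
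\[ M=\bigl\{\emptyset,\{1\},\{1,2\},\{1,3\},\{1,2,3\}\bigr\}, \]
ordered by inclusion. Evaluation at $\{1,2\}$ and $\{1,3\}$ identifies~$\Delta_M$ with the arc $\{(u,v)\in[0,1]^2 : u\vee v=1\}$. Thus~$K_L$ and~$K_M$ are homeomorphic. Consequently there is a lattice isomorphism $T\colon\fbl{L}\to\fbl{M}$ with $\|T\|\,\|T^{-1}\|\le4$, although~$L$ and~$M$ have different cardinalities.
\end{example}

\begin{question}
What is the largest constant that can replace~$1.01$ in Theorem~\ref{T:main}\ref{main:d}? Does it change if~$T$ is required to be a lattice isomorphism?
\end{question}

\section{Linear isometries}\label{S:5}
\noindent
Corollary~\ref{C:extreme} controls a surjective linear isometry only on the closed linear span of~$\E_L$. To determine it on the whole space we pass to the duals. By Lemma~\ref{L:basic}\ref{basic2}, $\fbl{L}$ is lattice isomorphic to an AM-space, so its dual is lattice isomorphic to an $L_1$-space (see~\cite{MN} for this and for the other standard facts about Banach lattices used below).

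We shall use the following theorem of Koml\'os~\cite{Komlos}. It is usually stated for probability measures. The general case follows by a change of density, since any sequence of integrable functions is supported on a $\sigma$-finite set.

\begin{thm}\label{T:Komlos}
Every bounded sequence in an $L_1$-space has a subsequence whose arithmetic means converge almost everywhere to an integrable function.
\end{thm}

The next lemma shows that isometries retain a trace of disjointness. The function~$N$ in its proof is essentially a type in the sense of Krivine and Maurey~\cite{KM}.

\begin{lem}\label{L:disjoint}
Let~$X$ and~$Y$ be Banach lattices which are lattice isomorphic to $L_1$-spaces, let $S\colon X\to Y$ be a surjective linear isometry, and let~$(\lambda_n)$ be a bounded disjoint sequence in~$X$. Then there is a sequence~$(\xi_n)$ in the convex hull of $\{\lambda_n : n\in\N\}$ such that
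\[ \bigl\||S\xi_n|\wedge|y|\bigr\|\underset{n\to\infty}{\longrightarrow}0\qquad(y\in Y). \]
\end{lem}

\begin{proof}
Regard~$X$ and~$Y$ as $L_1$-spaces with equivalent lattice norms. By Theorem~\ref{T:Komlos}, the arithmetic means~$\xi_n$ of a suitable subsequence of~$(\lambda_n)$ satisfy $S\xi_n\to\omega$ almost everywhere, for some $\omega\in Y$. Also $\xi_n\to0$ almost everywhere, by disjointness. Dominated convergence gives
\begin{equation}\label{eq:asdisj}
\bigl\||\xi_n|\wedge|x|\bigr\|\to0\quad(x\in X)\qquad\text{and}\qquad\bigl\||S\xi_n-\omega|\wedge|y|\bigr\|\to0\quad(y\in Y).
\end{equation}
It remains to show that $\omega=0$. Define
\[ N(y)=\limsup_{n\to\infty}\|y+S\xi_n\|=\limsup_{n\to\infty}\|S^{-1}y+\xi_n\|\qquad(y\in Y). \]
In any Banach lattice $\bigl||u+v|-|u-v|\bigr|=2(|u|\wedge|v|)$, so the norms of $u+v$ and $u-v$ differ by at most $2\bigl\||u|\wedge|v|\bigr\|$. The two limits in~\eqref{eq:asdisj} therefore yield, respectively,
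\[ N(y)=N(-y)\qquad\text{and}\qquad N(y-\omega)=N(-y-\omega)\qquad(y\in Y). \]
Together these give $N(y-\omega)=N(y+\omega)$, so $N(2k\omega)=N(0)$ for all $k\in\N$. Since $N(y)\ge\|y\|-\sup_n\|\lambda_n\|$, we conclude that $\omega=0$.
\end{proof}

\begin{lem}\label{L:positive}
Let $T\colon\fbl{L}\to\fbl{M}$ be a surjective linear isometry, let $c\in M$, and put $e=T^{-1}|\delta_c|$. Then $Tf\ge0$ whenever $0\le f\le e^+$, and $Tf\le0$ whenever $0\le f\le e^-$.
\end{lem}

\begin{proof}
For $z\in M^\sharp$, let $\widehat{z}\in\fbl{M}^*$ be evaluation at~$z$. It is a lattice homomorphism, and hence an atom of the dual when $z\ne0$. Two such atoms are disjoint unless they are proportional.

Fix $y\in M^*$. Choose distinct numbers $s_n\in(1,2)$, and put
\[ u_n=(y\wedge0)+s_n\qquad\text{and}\qquad v_n=(y\vee0)-s_n\qquad(n\in\N). \]
Then $u_n$ is strictly positive, $v_n$ is strictly negative, and
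\begin{equation}\label{eq:flat}
|y|+|u_n|+|v_n|=2s_n\one.
\end{equation}
Define $\lambda_n=\widehat{u}_n+\widehat{v}_n$, except that the first summand is omitted if $y\wedge0$ is constant, and the second is omitted if $y\vee0$ is constant. Distinct translates of a non-constant function are never proportional, and no~$u_n$ is a positive multiple of any~$v_k$. Hence~$(\lambda_n)$ is a bounded disjoint sequence in~$\fbl{M}^*$.

The left-hand side of~\eqref{eq:flat} remains constant when constant summands are omitted. Therefore~\eqref{eq:norm} shows that the functional $\widehat{y}+\lambda_n$ attains its norm at~$|\delta_c|$, and so $\psi_n=T^*(\widehat{y}+\lambda_n)$ satisfies $\psi_n(e)=\|\psi_n\|$. If $0\le f\le e^+$, then $|e-f|\le|e|$, so $\psi_n(e-f)\le\psi_n(e)$; that is, $\psi_n(f)\ge0$. Similarly, $\psi_n(f)\le0$ if $0\le f\le e^-$. Thus each~$\psi_n$, and hence each convex combination~$\psi$ of these functionals, satisfies
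\begin{equation}\label{eq:conformal}
\psi^-(e^+)=0\qquad\text{and}\qquad\psi^+(e^-)=0.
\end{equation}

Put $\mu=T^*\widehat{y}$, and take $(\xi_n)$ from Lemma~\ref{L:disjoint}, applied with $S=T^*$. Then~\eqref{eq:conformal} holds for $\psi=\mu+T^*\xi_n$. From $\mu^-\le\psi^-+|T^*\xi_n|$ we obtain $\mu^-\le\psi^-+|T^*\xi_n|\wedge|\mu|$, and therefore
\[ \mu^-(e^+)\le\bigl\||T^*\xi_n|\wedge|\mu|\bigr\|\underset{n\to\infty}{\longrightarrow}0. \]
So $\mu^-(e^+)=0$, and in the same way $\mu^+(e^-)=0$. Since $(Tf)(y)=\mu(f)$ for all~$f$, and $y\in M^*$ was arbitrary, the result follows.
\end{proof}

\begin{thm}\label{T:BS}
Let~$L$ and~$M$ be distributive lattices, where~$L$ has at least two elements. For a linear map $T\colon\fbl{L}\to\fbl{M}$, the following conditions are equivalent:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item\label{BS:a} $T$ is a surjective isometry;
\item\label{BS:b} $T$ or~$-T$ is a surjective lattice isometry;
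\item\label{BS:c} $T=\pm U_\tau$ for some isomorphism or anti-isomorphism $\tau\colon L\to M$.
\end{enumerate}
\end{thm}

\begin{proof}
It is clear that \ref{BS:c}$\Rightarrow$\ref{BS:a}, and Corollary~\ref{C:lattice} shows that \ref{BS:b}$\Rightarrow$\ref{BS:c}.

\ref{BS:a}$\Rightarrow$\ref{BS:b}. By Corollary~\ref{C:extreme}, $T(\E_L)=\E_M$. In particular, $M$ also has at least two elements. Put $Q_L=\{|\delta_a| : a\in L\}$, and define~$Q_M$ similarly.

Let~$e$ and~$f$ be distinct elements of $T^{-1}(Q_M)\subseteq\E_L$. By Lemma~\ref{L:positive}, $T(e^+\wedge f^-)$ is both positive and negative, so $e^+\wedge f^-=0$. Likewise $e^-\wedge f^+=0$. This means that
\[ e(x)f(x)\ge0\qquad(x\in L^\sharp). \]
Taking $x=\pm\one$, we see that~$e$ and~$f$ have the same signature $\sigma=(\alpha,\beta)$. Hence $e=e_a^\sigma$ and $f=e_b^\sigma$ with $a\ne b$. Choose $w\in W_L$ with $w(a)\ne w(b)$. At $x=2w-1$ we have $e(x)f(x)=\alpha\beta$, and therefore $\alpha=\beta$. It follows that $T^{-1}(Q_M)$ is contained either in~$Q_L$ or in~$-Q_L$. Replacing~$T$ by~$-T$ if necessary, we may suppose that $T^{-1}(Q_M)\subseteq Q_L$. The same argument applied to~$T^{-1}$ shows that $T(Q_L)$ is contained in~$Q_M$ or in~$-Q_M$. As it contains~$Q_M$, we have $T(Q_L)=Q_M$.

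Lemma~\ref{L:positive} now shows that $Tg\ge0$ whenever $0\le g\le|\delta_a|$ for some $a\in L$. By the Riesz decomposition property, the same is true whenever $0\le g\le q_\nu$ for some $\nu\in P(L)$. By Lemmas~\ref{L:dom} and~\ref{L:basic}\ref{basic2}, every positive element~$g$ of the unit ball is a norm limit of functions of the form $g\wedge q_\nu$. Hence~$T$ is positive. By symmetry so is~$T^{-1}$, and thus~$T$ is a lattice isometry.
\end{proof}

\begin{cor}
Let~$L$ be a distributive lattice with at least two elements, and let~$G$ be the group formed by its automorphisms and anti-automorphisms. Then $(\eps,\tau)\mapsto\eps U_\tau$ is an isomorphism of $\{\pm1\}\times G$ onto the group of surjective linear isometries of~$\fbl{L}$.
\end{cor}

\begin{proof}
The map is a homomorphism by~\eqref{eq:induced}, and it is surjective by Theorem~\ref{T:BS}. It is injective because $\eps U_\tau|\delta_a|=\eps|\delta_{\tau a}|$ for all $a\in L$.
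\end{proof}

\begin{rem}
The one-element lattice has to be excluded from Theorem~\ref{T:BS}. In that case $f\mapsto(f(\one),f(-\one))$ identifies~$\fbl{L}$ with~$\ell_\infty^2$, and changing the sign of one coordinate is an isometry which is neither positive nor negative.
\end{rem}

\end{document}
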